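\documentclass[11pt,letterpaper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,titlesec}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\large\bfseries}{\thesubsection}{0.5em}{}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cV}{\mathcal V}
\newcommand{\one}{\mathbf 1}
\newcommand{\tr}{\operatorname{tr}}

\title{Sharp Bounds for Eulerian Orientations\\ of Regular Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varepsilon(G)$ be the number of Eulerian orientations of an $n$-vertex $d$-regular pseudograph $G$, where $d\ge4$ is even. Lieb and Wu, and Schrijver, proved that $\varepsilon(G)\ge S_d(n):=2^{-dn/2}\binom d{d/2}^n$. Srimani, Verstra\"ete and Yang recently gained a factor $\exp(\lambda\ell(G))$, where $\ell(G)$ is the sum of $(d-1)^{-|Q|}$ over the cycles $Q$ of $G$ and $\lambda=(d-1)\log\frac d{d-1}$. In the worst case this factor is smaller than $n^{1/4}$. We strengthen their theorem, and deduce that
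\[
 \varepsilon(G)\ge c\,\sqrt{dn/\lceil\log_{d-1}n\rceil}\cdot S_d(n)
\]
for all $d$ and all $n\ge2$. This is best possible up to the absolute constant $c$. For fixed $d$ and large $n$ one may take $c=\frac12\sqrt{\pi e^{-\gamma}}-o(1)$, which proves their conjectured lower bound with a factor $\sqrt{d/2}$ to spare. We also prove their conjectured upper bound, in the form $\varepsilon(G)\le d^{C\ell(G)}S_d(n)$ with $C$ absolute. For simple graphs, $\log(\varepsilon(G)/S_d(n))$ and $\ell(G)$ agree up to absolute constants.
\end{abstract}

\section{Introduction}

Throughout, $G=(V,E)$ is an $n$-vertex $d$-regular \emph{pseudograph}, so loops and parallel edges are allowed, and $d=2k\ge4$. Every edge has two incidences, and it is oriented by choosing one of them as its tail. In particular a loop has two orientations. An orientation is \emph{Eulerian} if every vertex has out-degree $k$, and $\varepsilon(G)$ counts these orientations.

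In his work on the entropy of ice, Pauling~\cite{Pau} estimated $\varepsilon(G)$ by treating the constraints at different vertices as independent. The result is
\[
 S_d(n)=2^{-dn/2}\binom d{d/2}^n .
\]
Lieb and Wu~\cite{LW} and Schrijver~\cite{Sch} proved that this is always a lower bound. Las Vergnas~\cite{LV} showed that it has the right exponential order when the girth is large. Isaev, McKay and Zhang~\cite{IMZ} found that its error is closely correlated with the number of spanning trees. This paper determines the smallest possible order of the ratio $Z(G)=\varepsilon(G)/S_d(n)$, and the order of $\log Z(G)$ for every $G$ of a given degree.

\subsection{Lower bounds.}
Put $q=d-1$ and $\lambda=q\log(1+1/q)<1$. Let $\ell_j(G)$ be the number of cycles of length $j$, where a loop has length one and two parallel edges form a cycle of length two. The \emph{weight} of a cycle $Q$ is $q^{-|Q|}$. Set
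\[
 \ell(G;z)=\sum_{j\ge1}\frac{z^j\ell_j(G)}{q^j},\qquad \ell(G)=\ell(G;1),\qquad g=2\lceil\log_qn\rceil .
\]
The main theorem of Srimani, Verstra\"ete and Yang~\cite{SVY} is that $Z(G)\ge\exp(\lambda\ell(G))$. They deduce that $Z(G)\ge c\,(n/\log^2n)^{\lambda/4}$ for simple graphs, and they show that the exponent $\lambda/4$ is the limit of their bound. Their theorem is contained in the case $p=0$ of the following result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c>0$ such that, for every even $d\ge4$, every $d$-regular pseudograph $G$ on $n\ge2$ vertices and every $0\le p\le1/g$,
\[
 \varepsilon(G)\ge\max\bigl\{1,\,c\sqrt{d(1+pn)}\bigr\}\cdot\exp\bigl(\lambda\,\ell(G;1-p)\bigr)\cdot S_d(n).
\]
In particular $\varepsilon(G)\ge c\sqrt{dn/g}\cdot S_d(n)$.
\end{theorem}

The last bound is sharp up to an absolute constant for all $d$ and $n$. If $n\ge q^{64}$, then some $G$ has $Z(G)\le2\sqrt{dn/\log_qn}$ by \cite[Corollary~1.3]{SVY}. For smaller $n$ the number $g$ is bounded, and the mean of $Z(G)$ in the pairing model is $2^{dn}/\binom{dn}{dn/2}=O(\sqrt{dn})$; see \cite[Section~6]{SVY}. For fixed degree we obtain an explicit constant. Here $\gamma$ is Euler's constant.

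\begin{theorem}\label{thm:constant}
Fix an even $d\ge4$. As $n\to\infty$, every $n$-vertex $d$-regular pseudograph satisfies
\[
 \varepsilon(G)\ge(1-o(1))\,e^{-\gamma/2}\Bigl(\frac{\pi dn}{4\log_{d-1}n}\Bigr)^{1/2}\cdot S_d(n).
\]
\end{theorem}

Conjecture~1 of \cite{SVY} is this inequality with $1/2$ in place of $d/4$. So the conjecture is true, and its constant can be multiplied by $\sqrt{d/2}$. By \cite[Theorem~6.1]{SVY}, there are simple graphs within a factor $2+o(1)$ of Theorem~\ref{thm:constant}. We do not close this last factor.

\subsection{Upper bounds.}
Conjecture~3 of \cite{SVY} asks for a constant $c_d$ with $Z(G)\le\exp(c_d\ell(G))$. Two vertices joined by $d$ edges show that $c_d$ must grow at least like $\log d$. We prove the conjecture with this rate of growth, and with no dependence on $d$ for simple graphs.

\begin{theorem}\label{thm:upper}
There is an absolute constant $C$ such that, for every even $d\ge4$ and every $n$-vertex $d$-regular pseudograph $G$,
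\[
 \varepsilon(G)\le d^{\,C\ell(G)}\cdot S_d(n).
\]
If $G$ is simple, then $\varepsilon(G)\le e^{C\ell(G)}\cdot S_d(n)$.
\end{theorem}

\begin{corollary}\label{cor:pauling}
There is an absolute constant $C$ such that every simple $n$-vertex graph that is regular of even degree $d\ge4$ has $\varepsilon(G)\le d^{\,Cn/d}\cdot S_d(n)$.
\end{corollary}

Disjoint copies of $K_{d+1}$ show that this is sharp up to $C$, and Schrijver~\cite{Sch} conjectured that they are extremal. Isaev, McKay and Zhang~\cite{IMZ} conjectured that $Z(G)^{1/n}\to1$ for simple graphs as $d\to\infty$. With Hasheminezhad~\cite{HIMZ} they proved this when there are few short closed trails. A machine-generated proof for all regular graphs is reported in \cite[Appendix~E.3]{OPB}, so we claim no novelty for that qualitative consequence of the corollary.

\subsection{Methods.}
The lower bound comes from a differential inequality for a generating function of even subgraphs. These subgraphs appear in the work of Borb\'enyi and Csikv\'ari~\cite{BC}, and a similar generating function is used in \cite{BBC}. We prove the inequality first where only short cycles matter. We then transfer it to all scales by contracting $G$ onto a random set of vertices. Random sets are used to meet long trails in \cite{HIMZ}. The comparison of cycles with non-backtracking walks in Sections~\ref{sec:linear} and~\ref{sec:walks} builds on \cite{SVY}.

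The upper bound starts from the BEST theorem~\cite{AB,TS} summed over all Eulerian orientations, a standard way to count Euler tours (see \cite{BW}). The constant in Theorem~\ref{thm:constant} requires a rigorous form of the split-and-merge mechanism for long cycles~\cite{Schramm,GUW}.

The letters $c$ and $C$ denote positive constants that may change from line to line. They are absolute except in Section~\ref{sec:constant}.

\section{Linear algebra}\label{sec:linear}

\subsection{Flat spaces.}
For $f:V\to\mathbb R$ let $\|f\|$ be the Euclidean norm and put
\[
 \cE(f)=\frac1d\sum_{uv\in E}(f(u)-f(v))^2\le2\|f\|^2 .
\]
A linear space $\cV$ of such functions is \emph{$(\eta,\rho)$-flat} if $\cE(f)\le\eta\|f\|^2$ and $f(v)^2\le\rho\|f\|^2$ for all $f\in\cV$ and $v\in V$. The constant functions are $(0,1/n)$-flat. If $u$ and $v$ are joined by a path, summing the increments of $f^2$ along it and applying Cauchy--Schwarz gives
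\begin{equation}\label{eq:path}
 f(v)^2\le f(u)^2+2\sqrt{d\,\cE(f)}\,\|f\|.
\end{equation}

\subsection{Non-backtracking matrices.}
Let $H$ be a subgraph of $G$ with adjacency matrix $A_H$ and degree matrix $D_H$. Let $w_j(H)$ count the rooted, directed closed walks of length $j$ in $H$ that never reverse an edge, even from the last step to the first. Then $w_j(H)=\tr\mathsf B^j$, where $\mathsf B$ is the non-backtracking matrix of $H$.

We use the following consequences of the Ihara--Bass formula~\cite{Bass,KS}, collected in \cite[Proposition~3.1]{SVY}. Apart from $\pm1$, the eigenvalues of $\mathsf B$ are the roots of $\det J(t)$, with multiplicity, where
\[
 J(t)=t^2I-tA_H+D_H-I .
\]
All of them have modulus at most $q$. At most $2|V(H)|$ are nonreal, and these have modulus at most $\sqrt q$.

\begin{lemma}\label{lem:trace}
Let $\cV$ be an $(\eta,\rho)$-flat space of functions supported on $Y\subseteq V$, where $0<\eta\le1/108$. Let $D\subseteq V$, $H=G[Y\setminus D]$ and $N=\dim\cV-\lfloor|D|\rho/\eta\rfloor$. For even $j\ge2$ and $a\ge b\ge0$,
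\[
 a\,\frac{w_j(H)}{q^j}+b\,\frac{w_{j+1}(H)}{q^{j+1}}\ge(a+b)\Bigl(N(1-36\eta)^{j+1}-2|Y|q^{-j/2}\Bigr).
\]
\end{lemma}

\begin{proof}
The quadratic form $\|f\one_D\|^2$ on $\cV$ has trace at most $|D|\rho$. Hence $\|f\one_D\|^2\le\eta\|f\|^2$ on a subspace of dimension at least $N$. For $f$ in this subspace put $f'=f-f\one_D$. Then $\|f'\|^2\ge\|f\|^2/2$, and
\[
 \cE(f')\le2\cE(f)+2\cE(f\one_D)\le12\eta\|f'\|^2 .
\]
Since $\langle f',A_Hf'\rangle=d\|f'\|^2-d\,\cE(f')$, for $t>0$ we have
\[
 \langle f',J(t)f'\rangle\le\bigl((t-1)(t-q)+12td\eta\bigr)\|f'\|^2 .
\]
This is nonpositive at $t_0=q(1-36\eta)\ge2$. So the symmetric matrix $J(t_0)$ has at least $N$ nonpositive eigenvalues, while $J(t)$ is positive definite for large $t$. The order of a zero of $\det J$ is at least the nullity of $J$ there. It follows that $\mathsf B/q$ has at least $N$ eigenvalues in $[1-36\eta,1]$.

Now sum $ax^j+bx^{j+1}$ over the eigenvalues $x$ of $\mathsf B/q$. Every real eigenvalue contributes a nonnegative amount, and every nonreal one contributes at most $(a+b)q^{-j/2}$ in modulus.
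\end{proof}

\section{Counting walks and cycles}\label{sec:walks}

A non-backtracking random walk from $v$ begins by going round a given cycle $Q\ni v$ with probability $2d^{-1}q^{1-|Q|}$. These events are disjoint, so
\begin{equation}\label{eq:vertex}
 \sum_{Q\ni v}q^{-|Q|}\le\frac d{2q}\le\frac23 .
\end{equation}
When the left side is much smaller, most closed walks are cycles. The next lemma is essentially \cite[Eq.~(4.2)]{SVY}. We recall the argument, since we need it for pseudographs.

\begin{lemma}\label{lem:simple}
Let $H\subseteq G$. Suppose that the cycles of $H$ of length at most $L$ through any one vertex have total weight at most $\delta\le1/(12L)$. Then
\[
 \sum_{j\le L}\Bigl(\frac{w_j(H)}{2jq^j}-\frac{\ell_j(H)}{q^j}\Bigr)\le12\delta L\sum_{j\le L}\frac{\ell_j(H)}{q^j},
\]
and each term on the left is nonnegative.
\end{lemma}

\begin{proof}
Cycles account for $2j\ell_j(H)$ of the walks counted by $w_j(H)$. In any other such walk, a shortest segment between two visits to one vertex is a cycle $Q$. The rest has the form $RWR^{-1}$, where $W$ is counted by $w_i(H)$ for some $i<j$.

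Given $W$, there are at most $dq^{t-1}$ choices of $R$ of length $t\ge1$, so $\sum_Rq^{-2|R|}\le3$. The choices of $Q$ have total weight at most $\delta$. The direction of $Q$ and the root give a factor at most $2j$. Thus the left side is at most $3\delta\sum_{i\le L}w_i(H)/q^i\le6\delta L\sum_{i\le L}w_i(H)/(2iq^i)$. Rearranging, with $6\delta L\le1/2$, proves the lemma.
\end{proof}

\begin{lemma}\label{lem:dimension}
Let $L\ge100$, and let $\cV$ be an $(L^{-2},\rho)$-flat space supported on $Y$. Then
\[
 \dim\cV\le C\Bigl(\sum_{L/2\le j\le L}\frac{\ell_j(G)}{q^j}+(L^{-1}+\rho L^4)\,\ell(G)+|Y|q^{-L/4}\Bigr).
\]
\end{lemma}

\begin{proof}
Repeatedly delete a vertex whose remaining cycles have total weight more than $L^{-2}$. The deleted set $D$ has size at most $L^2\ell(G)$. Put $H=G[Y\setminus D]$. Apply Lemma~\ref{lem:trace} with $\eta=L^{-2}$ and $a=b=1/(2L)$, and sum over even $j\in[L/2,L-1]$. This gives
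\[
 \dim\cV-\rho L^4\ell(G)\le C\sum_{L/2\le j\le L}\frac{w_j(H)}{2jq^j}+C|Y|q^{-L/4}.
\]
By Lemma~\ref{lem:simple}, replacing $w_j(H)/(2j)$ by $\ell_j(H)$ changes the sum by at most $12\ell(G)/L$.
\end{proof}

Apply the lemma to the constant functions. For large $n$, sum over the powers of two $L\in[n^{1/8},n^{1/4}]$. For bounded $n$, use one large constant $L$. In both cases we get
\begin{equation}\label{eq:logn}
 \ell(G)\ge c\log(2n).
\end{equation}
For simple graphs a sharper estimate is given in \cite[Theorem~1.2]{SVY}.

\section{Proof of Theorem~\ref{thm:main}}\label{sec:lower}

\subsection{Closed trails.}
A \emph{pairing} of $G$ splits the incidences at each vertex into pairs. Following the pairs decomposes $E$ into closed trails; let $X$ be their number. There are $((d-1)!!)^n$ pairings. Each is compatible with $2^X$ Eulerian orientations, and each Eulerian orientation is compatible with $(k!)^n$ pairings. Since $S_d(n)=((d-1)!!/k!)^n$, a uniformly random pairing satisfies the identity $Z(G)=\EE\,2^X$ of Lieb and Wu~\cite{LW}.

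For $U\subseteq V$, let $X_U$ count the trails that avoid $U$, and put $Z_U(G)=\EE\,2^{X_U}$. This decreases as $U$ grows. For $W\subseteq V$, let $G_W$ be the random $d$-regular pseudograph on $W$ whose edges are the segments of trails between consecutive visits to $W$. It depends only on the pairs chosen outside $W$, and
\begin{equation}\label{eq:contract}
 Z_U(G)=\EE\bigl(2^{X_W}Z_U(G_W)\bigr)\qquad(U\subseteq W).
\end{equation}
Fix a root $o\in V$. The pseudograph $G_{\{o\}}$ always consists of $k$ loops, so
\begin{equation}\label{eq:root}
 Z(G)=2^d\binom dk^{-1}Z_{\{o\}}(G)\ge\sqrt{\pi k}\;Z_{\{o\}}(G).
\end{equation}
The induction of \cite{SVY} extends to $Z_U$.

\begin{lemma}\label{lem:svy}
For every $U\subseteq V$ we have $Z_U(G)\ge\exp(\lambda\ell(G-U))$.
\end{lemma}

\begin{proof}
We induct on $|V\setminus U|$; the case $U=V$ is trivial. Take $v\notin U$, with $h$ loops, and put $W=V\setminus\{v\}$. Remove the loops at $v$ one at a time. If $d'$ incidences remain at $v$, the next loop is a trail by itself with probability $1/(d'-1)$, and otherwise it is absorbed into another trail. In either case the other $d'-2$ incidences are paired uniformly. Hence $Z_U(G)\ge(1+1/q)^h\,\EE Z_U(G_W)$.

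The cycles of $G-U$ that avoid $v$ remain in $G_W-U$. A cycle through $v$ that is not a loop survives with probability at least $1/q$, and its weight is then multiplied by $q$. Thus $\EE\,\ell(G_W-U)\ge\ell(G-U)-h/q$. The induction hypothesis and Jensen's inequality complete the proof, since $(1+1/q)^h=e^{\lambda h/q}$.
\end{proof}

\subsection{A differential inequality.}
Let $U$ consist of $o$ together with each other vertex independently with probability $p=1-z$. Define
\[
 F_G(z)=\EE Z_U(G),\qquad \psi_G(p)=-p\,\frac{\mathrm d}{\mathrm dp}\log F_G(1-p)\ge0 .
\]
For $A\subseteq E$, let $V(A)$ be the set of vertices that $A$ meets, and let $\omega(A)$ be the probability that $A$ is a union of trails. Since $2^{X_U}$ counts the unions of trails avoiding $U$,
\[
 F_G(z)=\sum_{A:\,o\notin V(A)}\omega(A)z^{|V(A)|}.
\]
The function $\omega$ is multiplicative over vertex-disjoint sets, and $\omega(Q)=q^{-|Q|}$ for a cycle $Q$.

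\begin{lemma}\label{lem:local}
Let $n\ge2$ and $0<p<1$. If $G$ has a $(p^4,p^{20})$-flat space of dimension $N\in\{1,2\}$, then $\psi_G(p)\ge\frac N2(1-p)^g-Cp$.
\end{lemma}

\begin{proof}
We may assume that $p$ is small. Choose $A$ at random with probability proportional to its term in $F_G(z)$, and put $\phi=\EE|V(A)|$. Then $\psi_G(p)=p\phi/z\ge p\phi$, so we may assume $\phi\le1/p$. Let $L$ be the least odd integer with $z^L\le p^2$. Then $L\le p^{-2}$ and $z^L\ge p^3$. If $g>L$ there is nothing to prove, so suppose $g<L$.

Let $D$ consist of $o$ and the vertices $v$ with $\PP(v\in V(A))>p^{12}$. Then $|D|\le2p^{-13}$. Put $H=G-D$. For a cycle $Q$ of $H$ with $|Q|\le L$, the bijection $A\mapsto A\setminus Q$ gives
\begin{equation}\label{eq:component}
 \PP(Q\text{ is a component of }A)=(z/q)^{|Q|}\,\PP\bigl(V(A)\cap V(Q)=\emptyset\bigr)\ge(1-p^{10})(z/q)^{|Q|}.
\end{equation}
These events are disjoint for cycles through a common vertex. Therefore $H$ satisfies the hypothesis of Lemma~\ref{lem:simple} with $\delta=2p^9$. Multiplying \eqref{eq:component} by $|Q|$ and summing gives
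\[
 \sum_{j\le L}\frac{jz^j\ell_j(H)}{q^j}\le\phi+1,\qquad\text{and hence}\qquad\sum_{j\le L}\frac{\ell_j(H)}{q^j}\le2p^{-4}.
\]
The error in Lemma~\ref{lem:simple} is then at most $48p^3$. Even after multiplication by $L$ it is at most one, so
\[
 \phi+2\ge\frac12\sum_{j=g}^L\frac{z^jw_j(H)}{q^j}.
\]
Apply Lemma~\ref{lem:trace} with $\eta=p^4$, $\rho=p^{20}$, $a=z^j$ and $b=z^{j+1}$, for $j=g,g+2,\dots,L-1$. We have $|D|\rho/\eta<1$ and $nq^{-g/2}\le1$. The right side is therefore at least
\[
 \frac N2(1-36p^2)\,\frac{z^g-p^2}p-C\ge\frac{Nz^g}{2p}-C. \qedhere
\]
\end{proof}

The constant functions satisfy the hypothesis only when $p\ge n^{-1/20}$. Contraction removes this restriction.

\begin{proposition}\label{prop:global}
For $n\ge2$ and $0<p<1$,
\[
 \psi_G(p)\ge\tfrac12(1-p)^g-Cp-C(pn)^{-1/21}.
\]
\end{proposition}

\begin{proof}
Put $s=pn$ and $u=s^{-1/20}$. We may assume that $s$ is large and, by Lemma~\ref{lem:local}, that $p<n^{-1/20}$. Then $p'=p/u<1$. Let $W$ consist of $o$ and each other vertex with probability $p'$. Obtain $U$ from $W$ by keeping $o$, and keeping each other vertex with probability $u$. By \eqref{eq:contract},
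\[
 F_G(1-p'u)=\EE\bigl(2^{X_W}F_{G_W}(1-u)\bigr).
\]
This identity holds for all values of $u$ with $p'$ fixed. Differentiating in $u$ gives
\[
 \psi_G(p)=\widetilde\EE\,\psi_{G_W}(u),
\]
where $\widetilde\EE$ refers to the joint law of $U$, $W$ and the pairing, reweighted by $2^{X_U}$.

The reweighting does not change the law of $W$ given $U$. Each vertex outside $U$ still joins $W$ independently, with a probability between $p'-p$ and $p'$. Thus $|W|$ dominates a binomial variable of mean at least $2s$, and $|W|<s$ has probability at most $C/s$. Since $Z_U$ is decreasing in $U$, Harris's inequality gives $\widetilde\EE|U|\le1+s$. Hence $\widetilde\EE|W|\le1+s+s/u\le s^2$.

When $|W|\ge s=u^{-20}$, Lemma~\ref{lem:local} applies to the constant functions on $G_W$. It gives $\psi_{G_W}(u)\ge\frac12-Cu\log|W|$. By the concavity of the logarithm, $\psi_G(p)\ge\frac12-C/s-Cu\log s$, which suffices.
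\end{proof}

\subsection{Proof of Theorem~\ref{thm:main}.}
For $1/n\le p\le1/g$, Proposition~\ref{prop:global} and $(1-x)^g\ge1-gx$ give
\[
 \log\frac{F_G(1)}{F_G(1-p)}\ge\int_{1/n}^p\psi_G(x)\,\frac{\mathrm dx}x\ge\frac12\log(pn)-C .
\]
For every $p$ the left side is nonnegative. Lemma~\ref{lem:svy}, Jensen's inequality and \eqref{eq:vertex} at the root give
\[
 F_G(1-p)\ge\exp\bigl(\lambda\,\EE\,\ell(G-U)\bigr)\ge e^{-2/3}\exp\bigl(\lambda\ell(G;1-p)\bigr).
\]
Finally $Z(G)\ge\sqrt{\pi k}\,F_G(1)$ by \eqref{eq:root}, and $\sqrt{\pi k}\,e^{-2/3}>1$. \qed

\section{Proof of Theorem~\ref{thm:upper}}\label{sec:upper}

Both sides of the theorem are multiplicative over components, so let $G$ be connected. Write $\ell=\ell(G)$. Put $\kappa=1$ if $G$ is simple and $\kappa=\log d$ otherwise.

For an Eulerian orientation $O$, let $M$ be the transition matrix of the \emph{random walk} that leaves each vertex by a uniformly random outgoing arc. This matrix is doubly stochastic. Write $M_Y$ for its principal submatrix on $Y$, and define
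\begin{equation}\label{eq:Phi}
 \Phi(O)=-\log\det(I-M_{V\setminus\{o\}})=\sum_{t\ge1}\frac1t\tr M_{V\setminus\{o\}}^t .
\end{equation}
The series converges because $O$ is strongly connected. We prove the following statement, which implies the theorem because $\Phi\ge0$.

\begin{proposition}\label{prop:upper}
If $O$ is a uniformly random Eulerian orientation, then $Z(G)\,\EE\,e^{\Phi(O)/4}\le e^{C\kappa\ell}$.
\end{proposition}

\subsection{Euler tours.}
Fix an incidence at $o$, and follow the trail of a uniformly random pairing that leaves $o$ by this incidence. Let $R$ count the cycles $Q$ of $G-o$ such that the trail goes round $Q$ immediately on first reaching $V(Q)$. These cycles are vertex-disjoint.

When the trail first reaches $V(Q)$, no pair at a vertex of $Q$ has been revealed. So it goes round $Q$ with conditional probability $2q^{-|Q|}$. The cycles of a given vertex-disjoint family are thus all counted with probability at most $\prod2q^{-|Q|}$. Expanding $(1+99)^R$ gives
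\begin{equation}\label{eq:R}
 \EE\,100^R\le\prod_Q(1+198q^{-|Q|})\le e^{198\ell}.
\end{equation}

The pairings with $X=1$ are the Euler tours that start with the fixed incidence. Such a tour determines an orientation $O$ in which this incidence is outgoing, and an ordering of the outgoing arcs at each vertex by time of use. By the bijection in the BEST theorem~\cite{AB,TS}, the orderings that arise from tours of $O$ are exactly those in which the fixed arc is first at $o$ and the \emph{last} arcs at the other vertices contain no cycle. For a tour, $R$ is the number of cycles in $G-o$ formed by the \emph{first} arcs.

Now fix $O$ and choose independent uniform orderings at the vertices other than $o$. Let $\mathcal A$ be the event that the last arcs contain no cycle. Let $R$ count the cycles of first arcs, and put $\Omega(O)=\EE(\one_{\mathcal A}100^R)$. The matrix-tree theorem gives $\PP(\mathcal A)=e^{-\Phi(O)}$. Restricting \eqref{eq:R} to tours gives
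\[
 (k-1)!\,(k!)^{n-1}\sum_O\Omega(O)\le((d-1)!!)^ne^{198\ell},
\]
where the sum has $\varepsilon(G)/2$ terms. In other words,
\begin{equation}\label{eq:best}
 Z(G)\,\EE_O\,\Omega(O)\le d\,e^{198\ell}.
\end{equation}
It remains to bound $\Omega(O)$ from below for each fixed $O$.

\subsection{Good walks.}
Run two independent random walks of length $r$ from $v$. Let $\beta_r(v)$ be the probability that two distinct initial segments, of the same walk or of different walks, end at the same vertex.

In that event one of two things happens. Either one walk goes round a directed cycle, or the walks separate at some vertex and then trace the two sides of a cycle of length at most $2r$. Since $M$ is doubly stochastic, each cycle $Q$ contributes at most $2r^2k^{-|Q|}$ to $\sum_v\beta_r(v)$. As $q<2k$, we obtain
\begin{equation}\label{eq:beta}
 \sum_v\beta_r(v)\le2r^24^r\ell\le16^r\ell .
\end{equation}
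Two walks with the same end are either identical or distinct, so $M^r(v,y)^2\le k^{-r}M^r(v,y)+\beta_r(v)$. The largest entry in a row of $M^t$ does not increase with $t$, and hence
\begin{equation}\label{eq:spread}
 M^t(v,y)\le k^{-r}+\sqrt{\beta_r(v)}\qquad(t\ge r).
\end{equation}

Let $B_r$ be the set of vertices with $\beta_r(v)\ge16^{-r}$. When $k=2$, also include in $B_r$ every vertex on a cycle of $G$ of length at most $2r$. The sets $B_r$ increase with $r$, and $|B_r|\le300^r\ell$. Since $M^t(v,v)\le\beta_r(v)$ for $1\le t\le r$, we have
\begin{equation}\label{eq:return}
 M^t(v,v)\le2^{1-r}\qquad(v\notin B_r,\ t\ge1).
\end{equation}

Put $r(t)=r_0+\lceil16\log_2t\rceil$, where $r_0$ is a large absolute constant. Call a closed directed walk of length $t$ in $O-o$ \emph{good} if it avoids $B_{r(t)}$, and \emph{bad} otherwise. Let $\mu$ be the sum of $k^{-|Q|}$ over the good directed cycles.

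\begin{lemma}\label{lem:Phi}
We have $\Phi(O)\le1.1\mu+C\kappa\ell$.
\end{lemma}

\begin{proof}
In \eqref{eq:Phi}, each rooted closed walk of length $t$ contributes $k^{-t}/t$. Let $\Phi_0$ be the contribution of the good walks. A good walk of length $t$ that is not a cycle is, up to one of $t$ shifts, a shorter good walk followed by a closed walk at the same vertex. By \eqref{eq:return}, such walks contribute at most $t2^{1-r(t)}\Phi_0$. Summing over $t$ gives $\Phi_0\le1.1\mu$ when $r_0$ is large.

For the bad walks, let $T$ range over the powers of two and consider the lengths $T\le t<2T$. Each such walk meets $B=B_{r(2T)}$, and $|B|\le CT^{140}\ell$. Define
\[
 Y=\{y\ne o:\ M^s(v,y)\ge T^{-143}\text{ for some }v\in B\text{ and }0\le s<2T\}.
\]
Then $|Y|\le CT^{284}\ell$. Rooting each walk in $B$, we see that the bad walks not contained in $Y$ contribute at most
\[
 \sum_{t<2T}\sum_{v\in B}\sum_{s<t}\sum_{y\notin Y\cup\{o\}}M^s(v,y)M^{t-s}(y,v)\le4T^2|B|T^{-143}\le C\ell/T .
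\]

For the walks inside $Y$, note that $\int_{T/2}^{4T}e^{-s}s^{t-1}\,\mathrm ds/t!\ge c/t$ when $T\le t<2T$. We also use the inequality $\tr e^{K}\le\tr e^{(K+K^{\mathsf T})/2}$ for real matrices $K$, which follows from Schur triangularization and convexity. The symmetric part $\mathsf L$ of $I-M_Y$ is the matrix of $\cE$ on the functions supported on $Y$. Therefore
\[
 \sum_{T\le t<2T}\frac{\tr M_Y^t}t\le C\int_{T/2}^{4T}\tr e^{-s(I-M_Y)}\frac{\mathrm ds}s\le C\tr e^{-T\mathsf L/2}\le C\bigl(\dim\cV_T+|Y|e^{-\sqrt T/2}\bigr),
\]
where $\cV_T$ is spanned by the eigenvectors of $\mathsf L$ with eigenvalue at most $T^{-1/2}$. The last term and the terms $C\ell/T$ sum to at most $C\ell$. It remains to show that $\sum_T\dim\cV_T\le C\kappa\ell$. For bounded $T$ we simply use $\dim\cV_T\le|Y|\le C\ell$.

The functions in $\cV_T$ vanish at $o$. If $T\ge d^{10}$, then \eqref{eq:path} shows that $\cV_T$ is $(T^{-1/2},4T^{-1/10})$-flat. If $G$ is simple, the same is true for $T<d^{10}$, because averaging over the neighbors of $v$ gives $f(v)^2\le2\|f\|^2/d+2\cE(f)$. In both cases Lemma~\ref{lem:dimension} with $L=T^{1/50}$ gives
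\[
 \dim\cV_T\le C\sum_{L/2\le j\le L}\frac{\ell_j(G)}{q^j}+\frac{C\ell}L+CT^{284}3^{-L/4}\ell .
\]
Each $j$ occurs for a bounded number of $T$, so these bounds sum to at most $C\ell$.

If $G$ is not simple, there remain $O(\log d)$ values $T<d^{10}$. For these, apply Lemma~\ref{lem:dimension} with $\rho=1$ and an absolute constant $L$ such that $q^{L/4}\ge d^{2840}$. This is allowed once $T\ge L^4$, and it gives $\dim\cV_T\le C\ell$.
\end{proof}

\subsection{First and last arcs.}
We use Suen's inequality in the form given by Janson~\cite[Theorem~2]{Jan}. Suppose that a graph on a finite family of events has the property that any two disjoint subfamilies with no edge between them are independent. Let $\Delta$ be the sum of $\PP(E\cap E')$ over adjacent pairs, and let $\delta$ be the largest total probability of the neighbors of one event. Then no event occurs with probability at most $\exp(-\sum\PP(E)+\Delta e^{2\delta})$.

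\begin{lemma}\label{lem:suen}
We have $\EE(\one_{\mathcal A}10^{-R})\le e^{-1.8\mu}$.
\end{lemma}

\begin{proof}
Mark each good directed cycle independently with probability $0.9$. To each such cycle $Q$ attach two events: that $Q$ consists of last arcs, and that $Q$ is marked and consists of first arcs. The expectation is at most the probability that none of these events occurs. Their probabilities sum to $1.9\mu$. Join two events if their cycles share a vertex. By \eqref{eq:return},
\[
 \delta\le\max_j\,2j\sum_{t\ge1}2^{1-r(\max\{j,t\})}\le C2^{-r_0}.
\]

Adjacent events can occur together only if their cycles $Q,Q'$ are arc-disjoint, one made of first arcs and the other of last arcs. Say $|Q|\le|Q'|=t$. Let $M'$ be the transition matrix of the random walk on $O$ with the arcs of $Q$ removed. The joint probability is at most $k^{-|Q|}$ times the probability that this walk goes round $Q'$. The out-degrees form a stationary measure for $M'$, so every power of $M'$ has column sums at most two.

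Fix $Q$, a vertex $v\in V(Q)$ and a length $t\ge|Q|$, and write $r=r(t)$. We claim that the good cycles $Q'\ni v$ of length $t$ have total $M'$-probability at most $4t2^{-r/4}$. We may assume $v\notin B_r$.

Suppose $k\ge3$. Each step of the new walk has probability at most $1/2$, and at most $3/2$ times its old probability. The proof of \eqref{eq:spread} gives $(M')^r(v,y)\le2^{-r}+(3/2)^r4^{-r}\le2^{1-r}$. As in \eqref{eq:return}, it follows that $(M')^t(v,v)\le2^{2-r}$.

Suppose $k=2$. Every cycle in $Q\cup Q'$ meets $Q'$, so this graph has girth greater than $2r$. If at least half of the vertices of $Q'$ lay on $Q$, its average degree would be at least $8/3$. The Moore bound of Alon, Hoory and Linial~\cite{AHL} would then force at least $(5/3)^r>2t$ vertices, which is impossible. So more than half of the steps of $Q'$ start outside $Q$. Reading $Q'$ from $v$, some $r$ consecutive steps include at least $r/4$ such steps, and this segment has $M'$-probability at most $2^{-r/4}$. The segment starts at a vertex $x\notin B_r$. Since $k=2$, this forces $\beta_r(x)=0$, so the segment is determined by its two ends. Summing over its position gives at most
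\[
 \sum_{0\le s\le t-r}\sum_x(M')^s(v,x)\;2^{-r/4}\sum_y(M')^{t-s-r}(y,v)\le2t2^{-r/4}.
\]

This proves the claim. There are at most $t$ choices of $v$, so $\Delta\le8\mu\sum_tt^22^{-r(t)/4}\le C2^{-r_0/4}\mu$. For large $r_0$ we have $\Delta e^{2\delta}\le0.1\mu$, as required.
\end{proof}

\subsection{Proof of Proposition~\ref{prop:upper}.}
By H\"older's inequality,
\[
 e^{-\Phi(O)}=\PP(\mathcal A)\le\Omega(O)^{1/3}\bigl(\EE(\one_{\mathcal A}10^{-R})\bigr)^{2/3}.
\]
Lemmas~\ref{lem:suen} and~\ref{lem:Phi} now give
\[
 \log\Omega(O)\ge3.6\mu-3\Phi(O)\ge\Phi(O)/4-C\kappa\ell .
\]
Substitute this into \eqref{eq:best}. Reversing $O$ preserves $\Phi(O)$, so the restriction on the fixed incidence may be dropped. Finally $d\le e^{C\kappa\ell}$ by \eqref{eq:logn}, since $n>d$ when $G$ is simple. \qed

\begin{proof}[Proof of Corollary~\ref{cor:pauling}]
In a simple graph $\ell_j(G)\le ndq^{j-2}/(2j)$, so the cycles of length at most $d$ have total weight at most $Cn(\log d)/d$. Summing \eqref{eq:vertex} over the vertices shows that the longer cycles have total weight at most $n/d$. Now apply Theorem~\ref{thm:upper}.
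\end{proof}

\section{Proof of Theorem~\ref{thm:constant}}\label{sec:constant}

Fix $d$ and let $n\to\infty$. Proposition~\ref{prop:global} loses a constant factor in the range $p=O(1/n)$. We recover it by finding the distribution of the long trails.

\subsection{Reduction to expanders.}
Suppose the largest component $G_1$ of $G$ has $n_1$ vertices. There are at least $n/n_1$ components, and each contributes a factor at least two to $Z(G)$. Hence $Z(G)\ge2^{n/n_1}$ and $Z(G)\ge\sqrt{n/n_1}\,Z(G_1)$. It therefore suffices to treat connected $G$. We may also assume $Z(G)\le\sqrt n$, and then $\ell(G)=O(\log n)$ by Theorem~\ref{thm:main}.

Suppose that $\cE(f)\le n^{-1/100}\|f\|^2$ for some nonzero $f$ orthogonal to the constants. By \eqref{eq:path}, the span of $f$ and the constants is $(n^{-1/100},Cn^{-1/200})$-flat. Use Lemma~\ref{lem:local} with $N=2$ for $n^{-1/5000}\le p\le1/g$, and Proposition~\ref{prop:global} for $1/n\le p\le n^{-1/5000}$. Integration gives $\log Z(G)\ge(\frac12+10^{-4}-o(1))\log n$, a contradiction. So there is no such $f$.

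By Proposition~\ref{prop:upper}, all but a fraction $o(1)$ of the Eulerian orientations have $\Phi(O)\le\log^2n$. Fix one such $O$. The estimates below are uniform in $O$, and they also hold for its reverse. Allowing for the walks through $o$, we have
\begin{equation}\label{eq:traces}
 \tr M^j\le2j\log^2n\qquad(j\ge1).
\end{equation}

Put $\tau=\lceil n^{1/50}\rceil$ and $\overline M=(\frac12(I+M))^\tau$. Since $\|\frac12(I+M)f\|^2\le\|f\|^2-\frac12\cE(f)$, every entry of $\overline M$ is $(1+o(1))/n$. For an interval $\mathcal I$ of integers that are at least $\tau$, average the identity $M^t=M^{t-j}M^j$ over a binomial variable $j$ with parameters $\tau$ and $1/2$. This gives
\begin{equation}\label{eq:mix}
 \sum_{t\in\mathcal I}M^t(x,y)\le\frac{2(|\mathcal I|+\tau)}n,\qquad\text{and in particular}\qquad M^t(x,y)\le\frac{4\tau}n\quad(t\ge\tau).
\end{equation}

Finally, take two independent random walks of any prescribed positive lengths from a uniformly random vertex. Using \eqref{eq:beta} and \eqref{eq:spread} with $r=\lfloor\frac1{10}\log_2n\rfloor$, we find that
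\begin{equation}\label{eq:bigon}
 \PP(\text{they have different first arcs and the same end})=O(n^{-1/10}).
\end{equation}

\subsection{Random trails.}
Choose a uniformly random pairing compatible with $O$. We regard it as a permutation $\sigma$ of the arcs which, independently at each vertex, maps the incoming arcs to the outgoing arcs by a uniform bijection. Fix $\theta>0$ and put $T=\lfloor\theta\sqrt n\rfloor$. Given arcs $e$ and $f$, write $x_i$ and $y_i$ for the heads of $\sigma^ie$ and $\sigma^if$.

\begin{lemma}\label{lem:isolated}
Let $(e,f)$ be a uniformly random ordered pair of distinct arcs with a common head, independent of $\sigma$. With probability $1-o(1)$, the following holds for every $-\tau-1\le i\le0$. The vertex $y_i$ differs from $y_j$ for all $-T\le j<i$, and from $x_j$ for all $|j|\le T$, except that $y_0=x_0$.
\end{lemma}

\begin{proof}
Put $m=\lfloor\frac1{100}\log_kn\rfloor$. A \emph{collision} of a walk is a time at which it arrives at a vertex it has already visited. A trail leaves a new vertex by a uniformly random arc. So any particular path with at most $m$ collisions is at most $k^m\le n^{1/100}$ times as likely for the trail as for the random walk.

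We first claim that, with probability $1-o(1)$, the trail $x_0,\dots,x_T$ has fewer than $m$ collisions and never returns to any of $x_0,\dots,x_{\tau+1}$. Stop the trail when either condition first fails. No arc has been repeated before then. It thus suffices to show that a stationary random walk $v_0,\dots,v_T$ fails one of the conditions, without repeating an arc, with probability $o(k^{-m})$.

By \eqref{eq:traces}, the probability that $v_a=v_t$ for some $0<t-a\le10\tau$ is $O(n^{-2/5})$. By \eqref{eq:mix}, so is the probability of a later return to $v_0,\dots,v_{\tau+1}$. Exclude both events.

Next consider two collisions $v_t=v_a$ and $v_{t'}=v_{a'}$ with $0<t'-t\le2\tau$. Then $a,a'<t-\tau$. Given the walk up to time $t-\tau$, the first collision has probability at most $4\tau/n$. A fresh walk of length $t'-t$ from $v_a$ must then end at $v_{a'}$, and its first arc must differ from the one taken at time $a$. This has probability at most $4\tau/n$ if $|a-a'|\ge\tau$, by \eqref{eq:mix}. It has probability $O(n^{-1/10})$ if $0<a'-a<\tau$, by \eqref{eq:bigon}, and also if $0\le a-a'<\tau$, by \eqref{eq:traces}. Summing over $a,a',t,t'$ gives
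\[
 O(T^3\tau^3n^{-2}+T^2\tau^3n^{-11/10})=O(n^{-1/25}).
\]

In the remaining case, $m$ collisions occur in pairwise nonadjacent blocks $[i\tau,(i+1)\tau)$. Given the walk up to time $(i-1)\tau$, block $i$ meets that part of the walk with probability at most $4\tau(T+1)/n$, by \eqref{eq:mix}. So this case has probability at most $(C\theta^2)^m/m!=o(k^{-m})$. The claim follows.

The claim applies equally to $f$ and to the reversed orientation. It remains to show that the trail through $e$ misses $y_{-1},\dots,y_{-\tau-1}$. Reveal these vertices, and then follow the trail from $e$ in one direction until it first meets them. Outside an event of probability $o(1)$, the claim lets us compare with independent random walks from a uniform vertex, at the cost of a factor $2k^m$. In the backward direction, \eqref{eq:bigon} and \eqref{eq:mix} bound the probability that these walks meet by $O(\tau^2n^{-1/10}+T\tau^2/n)$. In the forward direction the bound is $\sum_{i\le\tau+1}\sum_{j\le T}\tr M^{i+j}/n=O(n^{-2/5})$. Both are $o(k^{-m})$.
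\end{proof}

Fix $N\ge2$ and choose $N$ vertices independently and uniformly. They are distinct with probability $1-o(1)$. \emph{Mark} their $kN$ incoming arcs, labelling those at each vertex in a random order. Let $\hat\sigma$ be the permutation of the labels that sends each marked arc to the next marked arc on its trail.

\begin{proposition}\label{prop:uniform}
The law of $\hat\sigma$ tends to the uniform law on the permutations of $kN$ labels.
\end{proposition}

\begin{proof}
Let $e$ and $f$ be the arcs carrying two given labels at different chosen vertices. They are independent and uniform. Transpositions of such labels generate the symmetric group, so it suffices to show that $\hat\sigma$ and $\hat\sigma\circ(e\,f)$ have asymptotically the same law.

Call $(a,b)\in\{0,\dots,T\}^2$ a \emph{crossing} if $\sigma^ae\ne\sigma^bf$ and $x_a=y_b$. Let $I$ count the crossings. Since $\sigma$ is a permutation,
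\[
 \nu:=\EE I=(T+1)^2\,\frac{k-1}{kn}\longrightarrow\frac{(k-1)\theta^2}k .
\]
We first show that $I$ is concentrated when $\theta$ is large.

Put $\Gamma=\{x_0,\dots,x_T\}$. Call $b>\tau$ \emph{isolated} if $(a,b)$ is a crossing for some $a$, and each of $y_{b-\tau-1},\dots,y_{b-1}$ lies outside $\Gamma$ and differs from every $y_i$ with a smaller index $i\ge0$. Let $I'\le I$ count the isolated values of $b$. Given that $(a,b)$ is a crossing, the pair $(\sigma^ae,\sigma^bf)$ is distributed as in Lemma~\ref{lem:isolated}. Hence $\EE I'=\nu-o(1)$.

Reveal the first $T$ steps of the trail from $e$, and then reveal the trail from $f$ step by step. Every vertex of $\Gamma$ other than $x_0$ has an incoming arc from $\Gamma$. So at most $(k-1)T+k$ arcs enter $\Gamma$ from outside. Let $kh(v)$ be the number of these arcs with tail $v$.

If $b'$ is isolated, the $\tau+1$ steps before $y_{b'}$ start at vertices where nothing has been revealed. Thus, for each $0\le j\le\tau$, the probability that $b'$ is isolated, given the trail up to $y_{b'-1-j}$, is at most $(M^jh)(y_{b'-1-j})$. Two isolated values differ by more than $\tau+1$. Average over a binomial $j$, as in \eqref{eq:mix}, and sum over $b'$. Given that $b$ is isolated, the expected number of isolated $b'>b$ is then at most
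\[
 (T-b)\max_v(\overline Mh)(v)\le(1+o(1))(T-b)\,\frac{(k-1)T}{kn}.
\]
Each $b$ is isolated with probability at most $\nu/(T+1)$. It follows that $\EE I'(I'-1)\le(1+o(1))\nu^2$, so $I'$ has variance at most $\nu+o(1)$. Therefore
\begin{equation}\label{eq:concentration}
 \EE|I/\nu-1|\le\nu^{-1/2}+o(1).
\end{equation}

Call a crossing $(a,b)$ \emph{clean} if the arcs $e,\sigma e,\dots,\sigma^ae,f,\sigma f,\dots,\sigma^bf$ are distinct and only $e$ and $f$ among them are marked. Let $I''$ count the clean crossings. By the claim in the proof of Lemma~\ref{lem:isolated}, each of the two trails is unlikely to return to its starting vertex within $T$ steps. It meets another chosen vertex with probability $O(T/n)$. Hence $I''=I$ with probability $1-o(1)$. Since $0\le I''\le I$, the bound \eqref{eq:concentration} also holds for $I''$.

For a clean crossing $(a,b)$, exchange the images of $\sigma^ae$ and $\sigma^bf$ under $\sigma$. This is a measure-preserving involution on the event that $(a,b)$ is a clean crossing, and it replaces $\hat\sigma$ by $\hat\sigma\circ(e\,f)$. Summing over $(a,b)$, we find that every permutation $\alpha$ satisfies
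\[
 \EE\bigl(I''\one_{\hat\sigma=\alpha}\bigr)=\EE\bigl(I''\one_{\hat\sigma\circ(e\,f)=\alpha}\bigr).
\]
So the probabilities of these two events differ by at most $2\nu^{-1/2}+o(1)$. Since $\theta$ is arbitrary, the proposition follows.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:constant}.}
If $O$ is uniformly random, then the pairing $\sigma$ has probability proportional to $2^X$. Let $U$ be a uniformly random set of $N\ge2$ vertices. The trails meeting $U$ correspond to the cycles of $\hat\sigma$, so Proposition~\ref{prop:uniform} gives
\[
 \frac{\EE Z_U(G)}{Z(G)}=\EE\,2^{-\operatorname{cycles}(\hat\sigma)}+o(1)\longrightarrow\prod_{i=1}^{kN}\Bigl(1-\frac1{2i}\Bigr)\le\frac1{\sqrt{\pi kN}} .
\]
Now fix a large $s$ and include each vertex in $U$ with probability $s/n$. Then $|U|$ is asymptotically Poisson with mean $s$, and adding the root to $U$ can only decrease $Z_U$. Hence
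\begin{equation}\label{eq:end}
 \limsup_{n\to\infty}\frac{F_G(1-s/n)}{Z(G)}\le\frac{1+\xi(s)}{\sqrt{\pi ks}},\qquad\text{where }\xi(s)\to0\text{ as }s\to\infty .
\end{equation}

On the other hand, $F_G\ge1$ and $\int_0^1(1-(1-p)^g)\,\mathrm dp/p=\log g+\gamma+o(1)$. Integrating Proposition~\ref{prop:global} from $s/n$ to $g^{-1/2}$ gives
\[
 \log F_G(1-s/n)\ge\frac12\int_{s/n}^1\frac{(1-p)^g}p\,\mathrm dp-Cs^{-1/21}-o(1)\ge\frac12\log\frac n{sg}-\frac\gamma2-Cs^{-1/21}-o(1).
\]
Combine this with \eqref{eq:end} and let $s\to\infty$. We obtain $Z(G)\ge(1-o(1))e^{-\gamma/2}\sqrt{\pi kn/g}$. Since $k=d/2$ and $g\sim2\log_qn$, this is the theorem. \qed

\section{Concluding remarks}

$\bullet$ By \cite[Theorem~6.1]{SVY}, random regular graphs of girth greater than $r$ have mean $Z(G)\sim e^{-\gamma/2}\sqrt{\pi dn/(2r)}$ when $r\to\infty$ and $r$ is a little below $\frac12\log_qn$. Theorem~\ref{thm:constant} is the same expression at the Moore bound $r=2\log_qn$. The remaining factor two is exactly the effect of this gap in girth. The optimal constant remains open.

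$\bullet$ Theorems~\ref{thm:main} and~\ref{thm:upper} give $\lambda\le\log Z(G)/\ell(G)\le C$ for every simple regular graph of even degree at least four. Our value of $C$ is very large, and it would be interesting to find the best one. Corollary~\ref{cor:pauling} gives the order of the correction predicted by Schrijver's conjecture on cliques, but it does not prove that conjecture.

\section*{AI Declaration}
This paper, including its proofs, was written by an AI system. It has not been refereed.

\begin{thebibliography}{99}\small
\bibitem{AB} T. van Aardenne-Ehrenfest and N. G. de Bruijn, Circuits and trees in oriented linear graphs, \emph{Simon Stevin} 28 (1951), 203--217.
\bibitem{AHL} N. Alon, S. Hoory and N. Linial, The Moore bound for irregular graphs, \emph{Graphs Combin.} 18 (2002), 53--57.
\bibitem{Bass} H. Bass, The Ihara--Selberg zeta function of a tree lattice, \emph{Internat. J. Math.} 3 (1992), 717--797.
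\bibitem{BBC} F. Bencs, M. Borb\'enyi and P. Csikv\'ari, Number of Eulerian orientations for Benjamini--Schramm convergent graph sequences, arXiv:2409.18012.
\bibitem{BC} M. Borb\'enyi and P. Csikv\'ari, Counting degree-constrained subgraphs and orientations, \emph{Discrete Math.} 343 (2020).
\bibitem{BW} G. R. Brightwell and P. Winkler, Note on counting Eulerian circuits, arXiv:cs/0405067.
\bibitem{GUW} C. Goldschmidt, D. Ueltschi and P. Windridge, Quantum Heisenberg models and their probabilistic representations, arXiv:1104.0983.
\bibitem{HIMZ} M. Hasheminezhad, M. Isaev, B. D. McKay and R.-R. Zhang, On Pauling's residual entropy estimate for regular graphs with growing degree, arXiv:2509.20671.
\bibitem{IMZ} M. Isaev, B. D. McKay and R.-R. Zhang, Correlation between residual entropy and spanning tree entropy of ice-type models on graphs, arXiv:2409.04989.
\bibitem{Jan} S. Janson, New versions of Suen's correlation inequality, \emph{Random Structures Algorithms} 13 (1998), 467--483.
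\bibitem{KS} M. Kotani and T. Sunada, Zeta functions of finite graphs, \emph{J. Math. Sci. Univ. Tokyo} 7 (2000), 7--25.
\bibitem{LV} M. Las Vergnas, An upper bound for the number of Eulerian orientations of a regular graph, \emph{Combinatorica} 10 (1990), 61--65.
\bibitem{OPB} Z. Li, S. Hu, T. Xiao, X. Cai, X. Tan, Y. Deng and K. Chen, OpenProblemBench: Benchmarking AI on open problems in the foundational theoretical sciences, arXiv:2610.11118.
\bibitem{LW} E. H. Lieb and F. Y. Wu, Two-dimensional ferroelectric models, in \emph{Phase Transitions and Critical Phenomena}, vol.~1, Academic Press, 1972, 331--490.
\bibitem{Pau} L. Pauling, The structure and entropy of ice and of other crystals with some randomness of atomic arrangement, \emph{J. Amer. Chem. Soc.} 57 (1935), 2680--2684.
\bibitem{Schramm} O. Schramm, Compositions of random transpositions, \emph{Israel J. Math.} 147 (2005), 221--243.
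\bibitem{Sch} A. Schrijver, Bounds on the number of Eulerian orientations, \emph{Combinatorica} 3 (1983), 375--380.
\bibitem{SVY} S. Srimani, J. Verstra\"ete and J. Yang, Counting Eulerian orientations in regular graphs, arXiv:2611.29726.
\bibitem{TS} W. T. Tutte and C. A. B. Smith, On unicursal paths in a network of degree 4, \emph{Amer. Math. Monthly} 48 (1941), 233--237.
\end{thebibliography}

\end{document}
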